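\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\title{Entropy Minimizers in Every Mapping Class of a $G_2$-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every diffeomorphism of a certain Joyce manifold $M$ is isotopic to a structurally stable diffeomorphism that attains Yomdin's lower bound for topological entropy. We also show that the monodromy of one component of the Teichm\"uller space of $G_2$-structures on $M$ has finite index in the automorphism group of the cohomology ring, and is commensurable with $\Z^6\rtimes SL(3,\Z)$. Both statements strengthen a theorem of Thakar. Along the way we prove that on any closed simply connected manifold of dimension at least six, the infimum of entropy over an isotopy class equals the homological entropy, and we give a spectral condition under which it is attained.
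\end{abstract}

\maketitle

\section{Introduction}

A \emph{$G_2$-structure} on a 7-manifold $M$ is a 3-form $\varphi$ whose stabilizer at each point is the compact group $G_2$. It determines a metric, and it is \emph{torsion-free} if $d\varphi=d{*\varphi}=0$. When $M$ is closed and simply connected, the metric then has holonomy exactly $G_2$. The torsion-free $G_2$-structures modulo $\Diff_0(M)$ form a manifold $\mathcal T(M)$, the \emph{Teichm\"uller space} \cite{Joyce1}, on which the mapping class group $\Mod(M)=\pi_0\Diff(M)$ acts.

Write $\rho$ for spectral radius. The \emph{homological entropy} of a diffeomorphism $f$ is $h_{hom}(f)=\log\rho(f_*)$, where $f_*$ is the action on real homology. Yomdin \cite{Yomdin} proved that $h_{top}(f)\geq h_{hom}(f)$, so a diffeomorphism for which equality holds minimizes entropy in its homotopy class. A \emph{Smale diffeomorphism} is a structurally stable diffeomorphism with zero-dimensional nonwandering set.

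Thakar \cite{Thakar} found infinitely many mapping classes of one Joyce manifold that contain entropy minimizers of positive entropy, act freely on $\mathcal T(M)$, and preserve a component of $\mathcal T(M)$. We treat all mapping classes of that manifold.

\begin{theorem}\label{main}
Let $M$ be the simply connected Joyce manifold of \cite[Example 7]{Joyce2}. There are a torsion-free $G_2$-structure $\varphi$ on $M$ and a homomorphism $B:\Mod(M)\to GL(3,\Z)$ with the following properties.
\begin{enumerate}
\item Every diffeomorphism $f$ of $M$ is isotopic to a Smale diffeomorphism $g$ with
$$h_{top}(g)=h_{hom}(f)=2\sum_{\substack{\mu\in\Spec B(f)\\|\mu|>1}}\log|\mu|.$$
In particular, every mapping class contains an entropy minimizer.
\item Every mapping class of infinite order acts on $\mathcal T(M)$ without fixed points.
\item The mapping classes that preserve the component of $\mathcal T(M)$ containing $[\varphi]$ induce a finite-index subgroup of the group $\Aut H^*(M;\Z)$ of graded ring automorphisms. The group they induce on $H^2(M;\Z)$ has a finite-index subgroup isomorphic to $\Z^6\rtimes SL(3,\Z)$, and their image under $B$ has finite index in $GL(3,\Z)$.
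\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (2)]
As observed in \cite{Thakar}, a mapping class with a fixed point contains an isometry of a metric with holonomy $G_2$. The isometry group of such a metric is finite \cite[Lemma 2.1]{CGH}.
\end{proof}

\begin{remark}
Diffeomorphisms and isotopies are $C^\infty$ throughout.
\end{remark}

\subsection{Context}

\subsubsection{Dynamical Systems}
Thakar's maps $f_T$, indexed by $T\in SL(3,\Z)$, are modeled on a construction of Farb and Looijenga for K3 surfaces \cite{FL}. The strongest general results we know in high dimensions are due to Wang and Wilkinson \cite{WW}, who use the fitting theorem of Shub and Sullivan \cite{SS}. On a closed simply connected manifold of dimension at least six, and for $h_{hom}(f)>0$, they prove the following.
\begin{itemize}
\item The bound $h_{hom}(f^k)$ is approached by Smale representatives of $f^k$ along a sequence $k\to\infty$.
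\item It is attained by a Smale representative of some iterate exactly when the phases of the eigenvalues of largest modulus are roots of unity.
\item It is attained in the class of $f$ itself when one eigenvalue dominates the rest by a sufficiently large factor.
\end{itemize}
They apply this to iterates of the maps $f_T$. Part (1) of Theorem \ref{main} rests on the following theorem, which needs neither an iterate nor a large spectral gap.

\begin{theorem}\label{general}
Let $f$ be a diffeomorphism of a closed simply connected manifold of dimension at least $6$.
\begin{enumerate}
\item[(a)] The infimum of $h_{top}(g)$ over the Smale diffeomorphisms $g$ isotopic to $f$ equals $h_{hom}(f)$.
\item[(b)] The infimum is attained if $h_{hom}(f)>0$ and each irreducible factor over $\mathbb Q$ of the characteristic polynomial of $f_*$ has at most one root of modulus $\rho(f_*)$.
\end{enumerate}
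\end{theorem}

An earlier example of a manifold with a minimizer in every isotopy class is $S^3\times S^3$, by a theorem of Fried; see \cite[Appendix A.2]{WW}.

\subsubsection{$G_2$ Moduli}
Crowley, Goette and Hertl \cite{CGH}, and then Hertl \cite{Hertl}, found nontrivial classes in $\pi_2$ of $G_2$ Teichm\"uller spaces. Thakar obtained infinite monodromy by deforming the flat part of Joyce's construction. The group his maps induce on cohomology has infinite index in $\Aut H^*(M;\Z)$. The additional $\Z^6$ in Theorem \ref{main} comes from paths that move far from the orbifold limit. We construct them by cutting $M$ along a 6-torus, as Kovalev and Nordstr\"om did for another Joyce manifold \cite{KN}, and applying the Torelli theorem of Chen and Chen \cite{CC} on each side. We know of no earlier irreducible $G_2$-manifold whose monodromy on cohomology has been shown to be infinite and determined up to finite index.

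Let $\mathcal{HM}(M)$ be the homotopy quotient of the space of torsion-free $G_2$-structures by $\Diff(M)$. Thakar showed that a component of the homotopy moduli space has infinite fundamental group. We obtain more.

\begin{corollary}
The fundamental group of $\mathcal{HM}(M)$ at $\varphi$ surjects onto a finite-index subgroup of $\Aut H^*(M;\Z)$. Every diffeomorphism of $M$ has a positive power that acts on cohomology as an entropy-minimizing Smale diffeomorphism preserving the component of $[\varphi]$.
\end{corollary}

\begin{proof}
The image of this fundamental group in $\Mod(M)$ is the stabilizer of the path component of $\varphi$. It contains the mapping classes of Theorem \ref{glue}, which are the ones used to prove (3). The second statement follows from (3) and (1).
\end{proof}

\subsection{Outline of the paper}
Section 2 describes $M$ and computes its cohomology. Section 3 proves Theorem \ref{general} and part (1) of Theorem \ref{main}. Section 4 proves part (3). Section 5 records some questions that we leave open.

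\section{The Joyce Manifold and its Cohomology}

Put $\xi=e^{2\pi i/3}$, $J=(\C/\Z[\xi])^3$ and $\mathbb A=J\times\R/\Z$. The maps
$$\alpha(z,x)=(\xi z,x+\tfrac13),\qquad\beta(z,x)=(-\bar z,-x)$$
generate a group $\Gamma\cong S_3$. The singular set of $\mathbb A/\Gamma$ consists of two 3-tori $S_+$ and $S_-$, fixed by $\beta_+=\beta$ at $x=0$ and by $\beta_-=\alpha\beta$ at $x=\frac16$. The manifold $M$ is obtained by resolving the transverse singularity $\C^2/\{\pm1\}$ along each of them. It is simply connected, with $b^2=5$ and $b^3=13$ \cite{Joyce2}. The orientation-preserving involution
$$\sigma(z,x)=(-\xi^2\bar z,\tfrac16-x)$$
conjugates $\beta_+$ to $\beta_-$. We resolve symmetrically, so that $\sigma$ acts on $M$.

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ when the three indices occur together in a formula for differential forms.

\subsection{Two halves}
Let $\T=\R^3/\Z^3$, and let $K\cong(\Z/2)^3$ be its 2-torsion subgroup. Writing $z=y+i\sqrt3\,u$ identifies $J$ with $(\T_u\times\T_y)/K$, where $K$ acts diagonally. In these coordinates $\beta(u,y,x)=(u,-y,-x)$.

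Let $W$ be the minimal resolution of $(\T_y\times\R)/\{\pm1\}$, with complex coordinates $x+iy_1$ and $y_2+iy_3$. It is simply connected. The group $K$ acts on $W$ by translations, permuting the eight exceptional curves $E_k$, $k\in K$, simply transitively. The resolution of $(J\times\R)/\beta$ is
$$X=(\T_u\times W)/K.$$
With $r=|x|$, the regions $\{r>0\}$ of $W$ and $X$ are $\T\times(0,\infty)$ and $J\times(0,\infty)$.

Let $M_L$ be the union of two copies $X_\pm$ of $\{r\leq L\}\subset X$, with collars identified by
\begin{equation}\label{gluingmap}
(z,r)\longmapsto(-\xi^2\bar z,\,2L-r).
\end{equation}
Then $M_{1/12}=M$, and stretching $r$ identifies every $M_L$ with $M$.

\subsection{The cohomology ring}
Let $e_\pm\in H^2(M;\Z)$ be dual to the exceptional divisors $S_\pm\times\mathbb{CP}^1$, oriented so that $\sigma$ exchanges them. With real coefficients,
$$H^p(M)=H^p(\mathbb A)^\Gamma\oplus e_+H^{p-2}(S_+)\oplus e_-H^{p-2}(S_-).$$
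Thus $H^2(M)=U\oplus\mathcal E$, where $\mathcal E=\langle e_+,e_-\rangle$ and $U$ has the basis
$$\eta_i=dy_j\wedge dy_k+3\,du_j\wedge du_k.$$
The space $H^3(\mathbb A)^\Gamma$ is spanned by $\Omega=\operatorname{Im}(dz_1\wedge dz_2\wedge dz_3)$ and six classes divisible by $dx$.

\begin{lemma}\label{cup}
The cup product $\Sym^2H^2(M;\R)\to H^4(M;\R)$ is onto, with kernel $\mathcal R=\langle e_+e_-,\,e_+^2-e_-^2\rangle$.
\end{lemma}

\begin{proof}
The six products of two $\eta$'s are independent in $H^4(\mathbb A)$, and the $e_\pm\eta_i$ form bases of $e_\pm H^2(S_\pm)$. These twelve classes pair to zero with $\Omega$.

The class $e_\pm^2$ is dual to $-2[S_\pm\times pt]$. It pairs nontrivially with $\Omega$, and trivially with the classes divisible by $dx$ and with $e_+H^1(S_+)\oplus e_-H^1(S_-)$. Since $\sigma$ preserves $\Omega$ and the orientation, $e_+^2=e_-^2$. Also $e_+e_-=0$, because the divisors are disjoint. The image therefore has dimension $13=b^4$, and the source has dimension $15$.
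\end{proof}

\begin{proposition}\label{aut}
Let $g\in\Aut H^*(M;\Z)$.
\begin{enumerate}
\item $g$ preserves $\mathcal E$ and acts on it through a fixed finite group. It therefore induces an automorphism $B(g)$ of $H^2(M;\Z)/(\mathcal E\cap H^2(M;\Z))\cong\Z^3$.
\item The action of $\Aut H^*(M;\Z)$ on $H^2(M;\Z)$ has finite kernel.
\item The spectral radius of $g$ is $\lambda=\max\{\rho(B(g)),\rho(B(g)^{-1})\}^2$.
\item If $\lambda>1$, then in each degree at most one eigenvalue, counted with multiplicity, has modulus $\lambda$. If $\lambda=1$, all eigenvalues are $12$th roots of unity.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $g$ preserves $\mathcal R$. Hence it preserves $\mathcal E$, the smallest subspace whose symmetric square contains $\mathcal R$. The annihilator of $\mathcal R$ in $\Sym^2\mathcal E^*$ is spanned by the inner product for which $e_\pm$ are orthonormal. So $g|_{\mathcal E}$ is conformal. It also preserves a lattice, so it lies in the finite orthogonal group of that lattice. This proves (1).

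By Lemma \ref{cup}, the action on $H^2$ determines the action on $H^4(M;\R)$. By duality, the actions on $H^5$ and $H^3$ are the inverse transposes of these, up to the sign by which $g$ acts on $H^7$. Only finitely many automorphisms are trivial modulo torsion, so (2) follows.

Let $\mu_1,\mu_2,\mu_3$ be the eigenvalues of $B(g)$, in order of decreasing modulus. Let $\epsilon_1,\epsilon_2$ be those of $g|_{\mathcal E}$. Filtering $\Sym^2H^2/\mathcal R$ by $\mathcal E$ shows that the eigenvalues on $H^4$ are
$$1,\qquad\epsilon_a\mu_b,\qquad\mu_a\mu_b\quad(a\leq b).$$
Together with duality this gives (3).

Suppose that $|\mu_1|^2=\lambda>1$. If $|\mu_2|=|\mu_1|$, then $|\mu_3|^{-1}=|\mu_1|^2>\sqrt\lambda$, which is impossible. So $\mu_1^2$ is the only eigenvalue of modulus $\lambda$ on $H^4$. If instead $|\mu_1|^2<\lambda$, there is none. The same argument for $B(g)^{-1}$ treats $H^3$. In the other degrees all moduli are at most $\sqrt\lambda$.

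If $\lambda=1$, the $\mu_a$ and $\epsilon_a$ are roots of unity of degree at most $3$, so their orders divide $12$.
\end{proof}

We define $B(f)=B((f^{-1})^*)$. Since $|\mu_1\mu_2\mu_3|=1$, part (3) gives the formula for $h_{hom}(f)$ in Theorem \ref{main}.

\begin{remark}
For Thakar's maps the spectral radius is $\max\{\rho(T),\rho(T^{-1})\}^2$. This agrees with \cite[Lemma 3.1]{Thakar} when $T$ has exactly one eigenvalue outside the unit circle, which is the case used there.
\end{remark}

\subsection{Torsion}
The next lemma is needed only for mapping classes with $h_{hom}=0$.

\begin{lemma}\label{torsion}
The torsion subgroup of $H_*(M;\Z)$ is $(\Z/3)^7$, and it lies in degree $3$.
\end{lemma}

\begin{proof}
By duality and simple connectivity, it suffices to prove that $H^3(M;\Z)$ is free and that $\Tors H^4(M;\Z)=(\Z/3)^7$. Coefficients are integral in this proof.

\emph{Step 1: $H^p(X)$ is free for $p\leq5$.} The coordinates $(u+y,u-y)$ identify $J$ with $\T\times\T$, and $\beta$ with the exchange of factors. So $Y=(J\times\R)/\beta$ retracts onto $\Sym^2\T$.

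Stratify $\Sym^2\T$ by the images of products of the eight open cells of $\T$. Each stratum is a Euclidean space or is $\R^a\times(\R^a/\pm1)$ with $a\leq3$. The compactly supported cohomology of the strata is free, apart from one $\Z/2$ in degree $6$ when $a=3$. Its total rank is $32$, which is the total Betti number of $\Sym^2\T$. So in the spectral sequence of the stratification all differentials into free groups vanish, and $H^p(Y)$ is free for $p\leq5$.

The Leray sequence of $X\to Y$ reads
$$H^{p-3}(S_+)\to H^p(Y)\to H^p(X)\to H^{p-2}(S_+).$$
The middle map is rationally injective, hence injective for $p\leq5$. This proves Step 1.

\emph{Step 2: reduction to $J$.} Let $N=H^p(J)$ with $p=2$ or $3$. The image of $H^p(X_\pm)$ in $N$ consists of $\beta_\pm$-invariant classes, and it contains $(1+\beta_\pm)N$ by the transfer. The exchange of factors permutes the monomial basis of $H^p(\T\times\T)$ up to sign, and in these degrees it sends no monomial to itself with sign $+1$. Hence $N^{\beta_\pm}=(1+\beta_\pm)N$. By Step 1 and Mayer--Vietoris,
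$$\Tors H^{p+1}(M)=\Tors Q(N),\qquad Q(N)=N/\big((1+\beta_+)N+(1+\beta_-)N\big).$$
Here $Q(N)$ is the group of $\Gamma$-coinvariants of $N\otimes\varepsilon$, where $\varepsilon$ is the sign representation.

\emph{Step 3: computation.} After inverting $3$, the group $Q(N)$ is a summand of the free module $N/N^\beta$. So all torsion is 3-primary, and we localize at $3$.

Put $V=H^1(\C/\Z[\xi])$. Then $\Lambda^2V=\varepsilon$ and $V^{\otimes2}=\varepsilon\oplus\Sym^2V$. The module $\Sym^2V$ is free over the group ring of $\langle\alpha\rangle$, with basis the three translates of the square of a generator. Modules that are free over this group ring contribute no torsion to $Q$. Up to such summands,
$$H^2(J)=\varepsilon^{\oplus3}\oplus(V^{\otimes2})^{\oplus3}\sim\varepsilon^{\oplus6},\qquad
H^3(J)=(V\otimes\varepsilon)^{\oplus6}\oplus V^{\otimes3}\sim(V\otimes\varepsilon)^{\oplus7}.$$
Now $Q(\varepsilon)$ is free. The module $V$ is $\Z[\xi]$ with $\beta$ acting by complex conjugation, so $Q(V\otimes\varepsilon)=V_\Gamma=\Z/3$.
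\end{proof}

\section{Proof of (1) from Theorem 1.1}

The theorem of Shub and Sullivan reduces the problem to finding a chain-level model of $f$ whose matrices have small spectral radius even after their signs are removed. As in \cite{FS,WW}, we improve a model by replacing chain groups with two-term resolutions. The main new step is Lemma \ref{small}, which constructs such resolutions without taking a power of $f$.

\subsection{Chain models}
A \emph{lattice} will mean a finitely generated free abelian group with an endomorphism, regarded as a $\Z[x]$-module. Let $f$ be a diffeomorphism of a closed simply connected manifold $N$ of dimension $n\geq6$. A \emph{model} of $f$ is a complex $C$ of lattices in degrees $0,\dots,n$, with endomorphism $F$, such that:
\begin{itemize}
\item $C_0=C_n=\Z$ and $C_1=C_{n-1}=0$;
\item some chain equivalence from $C$ to the cellular complex of $N$ intertwines $F$ and $f_\#$ up to homotopy.
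\end{itemize}
For a matrix $a$, let $|a|$ be the matrix of absolute values of its entries.

\begin{theorem}[{\cite{SS}; see \cite[Theorem 2.3]{WW} for this form}]\label{ss}
Given a model of $f$ and a basis of each $C_k$, there is a Smale diffeomorphism isotopic to $f$ with entropy $\log\max_k\rho(|F_k|)$.
\end{theorem}

Fix $\lambda\geq1$. Call a lattice \emph{bounded} if in some basis its endomorphism $a$ has $\rho(|a|)\leq\lambda$. Call a lattice $H$ \emph{resolvable} if there is an exact sequence of lattices
$$0\to P\to A\to H\to0$$
with $P$ and $A$ bounded. Bounded lattices are resolvable.

\begin{lemma}\label{ext}
Duals and extensions of bounded lattices are bounded. Extensions of resolvable lattices are resolvable.
\end{lemma}

\begin{proof}
The first assertion follows by taking transposes and block triangular matrices. For the second, let $H=H'\oplus H''$ as a group, with endomorphism $\left(\begin{smallmatrix}h'&c\\0&h''\end{smallmatrix}\right)$. Let $\pi':A'\to H'$ and $\pi'':A''\to H''$ be resolutions, with kernels $P'$ and $P''$. Choose a group homomorphism $\tilde c:A''\to A'$ with $\pi'\tilde c=c\pi''$. Then $A'\oplus A''$, with endomorphism $\left(\begin{smallmatrix}a'&\tilde c\\0&a''\end{smallmatrix}\right)$, is bounded and maps onto $H$. The kernel is an extension of $P''$ by $P'$.
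\end{proof}

\begin{proposition}\label{model}
Let $q\in\Z[x]$ be monic, with $q(f_*)=0$ on $\Tors H_*(N;\Z)$. Let $\chi$ be the characteristic polynomial of $f_*$ on $H_*(N;\R)$. Suppose that every lattice whose characteristic polynomial is an irreducible factor of $q\chi$ is resolvable. Then $f$ is isotopic to a Smale diffeomorphism of entropy at most $\log\lambda$.
\end{proposition}

\begin{proof}
Every lattice is an iterated extension of lattices with irreducible characteristic polynomials. So a lattice whose eigenvalues are roots of $q\chi$ is resolvable, and so is its dual. We first find a model made of such lattices.

Choose a surjection of modules $Z_k\to H_k(N;\Z)$ as follows. If $H_k$ is free, take $Z_k=H_k$. Otherwise map some $(\Z[x]/q)^m$ onto $\Tors H_k$, add a free complement of the torsion subgroup, and lift the action of $f_*$ on that complement. Let $R_k$ be the kernel.

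The complex of groups $C_k=Z_k\oplus R_{k-1}$, with differential given by the inclusions $R_k\subset Z_k$, is chain equivalent to the cellular complex. Transport $f_\#$ to a chain map $F$ of $C$. On the cycles $Z_k$, the map $F$ differs from the chosen endomorphism by a map $Z_k\to R_k\subset C_{k+1}$. Using these maps as a chain homotopy removes the difference, and then $C_k$ is an extension of the lattice $R_{k-1}$ by the lattice $Z_k$. Since $H_1=H_{n-1}=0$ and $H_{n-2}\cong H^2$ is free, this is a model.

For $k=2,\dots,n-3$ in turn, choose a resolution $0\to P\to A\to C_k\to0$. Replace $C_k$ by $A$, and replace $C_{k+1}$ by the fibre product $C_{k+1}\times_{C_k}A$. The differential from $C_{k+2}$ becomes $c\mapsto(\partial c,0)$. The new complex maps onto the old one with acyclic kernel $P\to P$, so it is again a model. Its term in degree $k+1$ is an extension of $C_{k+1}$ by $P$. By Lemma \ref{ext}, this term and its dual remain resolvable.

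Now $C_2,\dots,C_{n-3}$ are bounded. Dualizing a resolution of $C_{n-2}^*$ gives an exact sequence $0\to C_{n-2}\to A\to P\to0$ with $A$ and $P$ bounded. Replace $C_{n-2}$ by $A$, and replace $C_{n-3}$ by the pushout of $C_{n-3}\leftarrow C_{n-2}\to A$. The pushout is an extension of $P$ by $C_{n-3}$, so it is bounded. The old complex embeds in the new one with acyclic cokernel. All terms are now bounded, and Theorem \ref{ss} applies.
\end{proof}

\subsection{Resolving lattices}
Presentations by polynomial matrices are standard in symbolic dynamics, as is the correction of low-order coefficients by factors $1\pm t^k$; compare \cite{KOR}. We combine them with rounding along a path of invertible power series.

\begin{lemma}\label{small}
If $\lambda>1$, every lattice $(H,h)$ with $\rho(h)<\lambda$ is resolvable.
\end{lemma}

\begin{proof}
Let $H=\Z^m$, and give matrices the $\ell^1$ operator norm, so that $a$ and $|a|$ have the same norm. Let $\mathcal W$ be the Banach algebra of power series $Y=\sum_{k\geq0}Y_kt^k$ with real $m\times m$ coefficients and finite norm
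$$\|Y\|=\sum_k\|Y_k\|\lambda^{-k}.$$
Call $Q$ \emph{small} if it is a polynomial with integer coefficients, $Q_0=I$ and $\|Q-I\|<1$. Small elements are invertible in $\mathcal W$. So is $I-th$, because $\rho(h)<\lambda$.

\emph{Claim: there is a product $Q$ of small elements such that $(I-th)Q$ is small.}

Fix $\ell$ with $m\sum_{k>\ell}\lambda^{-k}\leq\frac1{10}$. For a matrix unit $e_{ab}$ and $k\geq1$, the elements $I\pm t^ke_{ab}$ are small. Multiplying on the right by these, we can remove the coefficients of $t,t^2,\dots,t^\ell$ in turn. This gives a product $Q'$ of small elements such that
$$V=(I-th)Q'\equiv I\pmod{t^{\ell+1}}.$$
We have no bound on $\|V\|$, and we use only that $V$ is invertible in $\mathcal W$.

Let $Y\in\mathcal W$ be invertible, with $Y\equiv I\pmod{t^{\ell+1}}$. There is a unique formal series $Z$ with integer coefficients and $Z_0=I$ such that the coefficients of $G=YZ$ in positive degrees have all entries in $[0,1)$. Indeed,
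$$G_k=Z_k+\sum_{j<k}Y_{k-j}Z_j$$
determines $Z_k$ recursively. We have $G\equiv I\pmod{t^{\ell+1}}$, so $\|G-I\|\leq\frac1{10}$. Therefore $G$ and $Z=Y^{-1}G$ are invertible elements of $\mathcal W$. If $Y$ is integral, then $G=I$ and $Z=Y^{-1}$.

The series $V(st)$, for $0\leq s\leq1$, form a continuous path of invertible elements from $I$ to $V$. All of them are congruent to $I$ modulo $t^{\ell+1}$. Choose points $Y^{(0)}=I,Y^{(1)},\dots,Y^{(p)}=V$ on this path with
$$\|Y^{(j-1)}(Y^{(j)})^{-1}-I\|\leq\tfrac1{10}.$$
Let $Z^{(j)}$ and $G^{(j)}$ be the associated series, and put
$$D_j=(Z^{(j-1)})^{-1}Z^{(j)}=(G^{(j-1)})^{-1}\,Y^{(j-1)}(Y^{(j)})^{-1}\,G^{(j)}.$$
The first expression shows that $D_j$ is integral with constant term $I$. The second gives $\|D_j-I\|\leq\frac{10}9(\frac{11}{10})^2-1<1$. Moreover
$$D_1\cdots D_p=Z^{(p)}=V^{-1}.$$
The truncations $D_j'$ of $D_j$ are small and converge to $D_j$. If we truncate in high enough degree, $VD_1'\cdots D_p'$ is small. This proves the claim, with $Q=Q'D_1'\cdots D_p'$.

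Now let $Q$ be any integer polynomial matrix with $Q_0=I$, and assign it a formal degree $d\geq\deg Q$. Define
$$\mathcal L(Q)=\Z[x]^m\big/\,x^dQ(1/x)\,\Z[x]^m.$$
This is a lattice on which $x$ acts by a block companion matrix $a$. A nonzero eigenvalue $\nu$ of $|a|$ satisfies $\det\big(I-\sum_{k\geq1}|Q_k|\nu^{-k}\big)=0$. If $Q$ is small, this forces $|\nu|<\lambda$, so $\mathcal L(Q)$ is bounded.

Give a product the sum of the formal degrees of its factors. Multiplication by $x^{d}Q^{(1)}(1/x)$, where $d$ is the formal degree of $Q^{(1)}$, then gives an exact sequence
$$0\to\mathcal L(Q^{(2)})\to\mathcal L(Q^{(1)}Q^{(2)})\to\mathcal L(Q^{(1)})\to0.$$
For the $Q$ of the claim, $\mathcal L(Q)$ is thus an iterated extension of bounded lattices. Since $\mathcal L(I-th)=H$, the sequence
$$0\to\mathcal L(Q)\to\mathcal L((I-th)Q)\to H\to0$$
is the required resolution.
\end{proof}

The first half of the next proof is a version of Lind's cone construction \cite{Lind}. A related construction appears in \cite[Section 4]{WW}.

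\begin{lemma}\label{perron}
Let $\lambda>1$. Suppose that $\lambda$ or $-\lambda$ is a simple eigenvalue of the lattice $(H,h)$, and that all other eigenvalues have modulus less than $\lambda$. Then $H$ is resolvable.
\end{lemma}

\begin{proof}
Negating all endomorphisms does not affect resolvability, so we may assume that the eigenvalue is $\lambda$. Choose right and left eigenvectors $w$ and $l$ with $l(w)=1$.

Let $z_1,\dots,z_p$ be the lattice points in a ball of large fixed radius about a very large multiple of $w$. They generate $H$, they satisfy $l(z_a)>0$, and $w$ is a combination of them with all coefficients positive. As $d\to\infty$,
$$(h^d-h)z_b=\lambda^d\big(l(z_b)w+o(1)\big).$$
So this lattice vector is a real combination of the $z_a$ whose coefficients all tend to $+\infty$. Rounding the coefficients down leaves a remainder in a fixed finite subset of $H$, and that remainder is an integer combination of the $z_a$ with bounded coefficients. Hence for some $d\geq3$ there are positive integers $c_{ab}$ with
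$$h^dz_b=hz_b+\sum_ac_{ab}z_a.$$

Let $A_0$ have basis $[b,k]$, for $1\leq b\leq p$ and $0\leq k<d$, and set
$$x[b,k]=[b,k+1]\quad(k<d-1),\qquad x[b,d-1]=[b,1]+\sum_ac_{ab}[a,0].$$
Then $[b,k]\mapsto h^kz_b$ is a surjection of lattices $A_0\to H$. The matrix of $x$ is nonnegative. It is primitive, because its graph is strongly connected and has cycles of lengths $d$ and $d-1$. The pullback of $l$ is a positive left eigenvector with eigenvalue $\lambda$. By Perron--Frobenius, $A_0$ is bounded and the kernel $P_0$ of $A_0\to H$ has spectral radius less than $\lambda$.

Apply Lemma \ref{small} to $P_0^*$ and dualize. This gives $0\to P_0\to P\to P'\to0$ with $P$ and $P'$ bounded. The pushout $A$ of $A_0\leftarrow P_0\to P$ is an extension of $P'$ by $A_0$, so it is bounded. It fits into an exact sequence $0\to P\to A\to H\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The map $f_*$ has finite order on the torsion subgroup, so in Proposition \ref{model} we may take $q=x^d-1$ for some $d$. For (a), take any $\lambda>\rho(f_*)$ and use Lemma \ref{small}. For (b), take $\lambda=\rho(f_*)$. If an irreducible factor has a single root of modulus $\lambda$, that root is real, so Lemma \ref{perron} applies. Lemma \ref{small} applies to the remaining factors. In both cases Yomdin's theorem gives the opposite inequality.
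\end{proof}

\subsection{The mapping classes of $M$}
When $h_{hom}=0$, ideal classes of cyclotomic fields can obstruct the fitting \cite{SS,FS}. On $M$ the fields that occur have class number one.

\begin{proof}[Proof of (1) from Theorem \ref{main}]
If $h_{hom}(f)>0$, apply Proposition \ref{aut} and Theorem \ref{general}(b). Suppose that $h_{hom}(f)=0$, and take $\lambda=1$. Let $\mathcal N$ be the set of divisors of $8,10,12,26$ and $28$. By Proposition \ref{aut}, the eigenvalues of $f_*$ on $H_*(M;\R)$ have orders in $\mathcal N$.

By Lemma \ref{torsion}, the torsion subgroup is $\mathbb F_3^7$. The map $f_*$ multiplies its nondegenerate linking form by $\deg f$. Taking determinants shows that $(\deg f)^7$ is a square in $\mathbb F_3$, so $\deg f=1$. The eigenvalues of $f_*$ on $\mathbb F_3^7$ are therefore closed under inversion. Let $\mu$ be one of them, of degree $d$ over $\mathbb F_3$.
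\begin{itemize}
\item If $\mu^{-1}$ is not conjugate to $\mu$, then $d\leq3$, so the order of $\mu$ divides $8$ or $26$.
\item If $\mu^{-1}$ is conjugate to $\mu$, then either $\mu=\pm1$, or $d\in\{2,4,6\}$ and the order of $\mu$ divides $3^{d/2}+1\in\{4,10,28\}$.
\end{itemize}
By Cayley--Hamilton, we may take $q$ in Proposition \ref{model} to be a product of cyclotomic polynomials $\Phi_n$ with $n\in\mathcal N$.

For each $n\in\mathcal N$ the ring $\Z[x]/\Phi_n$ is a principal ideal domain \cite[Theorem 11.1]{Washington}. It is therefore the only lattice with characteristic polynomial $\Phi_n$, and it remains to resolve it. The lattices $\Z[x]/(x^d\pm1)$ are bounded, which handles $n=1,2,4,8$. Every other $n\in\mathcal N$ is $p$, $2p$ or $4p$ for an odd prime $p$. The factorizations
$$x^p-1=(x-1)\Phi_p,\qquad x^p+1=(x+1)\Phi_{2p},\qquad x^{2p}+1=(x^2+1)\Phi_{4p}$$
give the required resolutions. Proposition \ref{model} now yields a Smale diffeomorphism of entropy zero isotopic to $f$.
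\end{proof}

\section{Global Deformations of $G_2$-structures on $M$}

We construct paths of $K$-invariant hyperk\"ahler structures on $W$. These give paths of $G_2$-structures on the two halves of $M$, which we glue along a long neck in the manner of Kovalev \cite{Kovalev}.

\subsection{ALH structures on $W$}
For $\theta\in GL^+(3,\R)$, put $\theta_a=\sum_b\theta_{ab}\,dy_b$ and
$$\omega_i^\theta=dr\wedge\theta_i+\theta_j\wedge\theta_k.$$
An \emph{ALH triple} is a hyperk\"ahler triple $\omega=(\omega_1,\omega_2,\omega_3)$ on $W$ such that, for some $\theta$ and some $\delta>0$, the difference $\omega-\omega^\theta$ and all its derivatives are $O(e^{-\delta r})$. Its \emph{period} is $[\omega]\in H^2(W;\R)^3$. In a \emph{continuous family} we require continuity of $\theta$, continuity of $\omega$ in $C^\infty_{loc}$, and locally uniform decay estimates.

\begin{theorem}[{\cite[Theorem 1.5]{CC}}]\label{torelli}
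Let $p\in H^2(W;\R)^3$ restrict on the end to $[\omega^\theta]$ for some $\theta\in GL^+(3,\R)$. Suppose that $p(\Sigma)\neq0$ for every $\Sigma\in H_2(W;\Z)$ with $\Sigma^2=-2$. Then $p$ is the period of an ALH triple. Any two ALH triples with period $p$ differ by a diffeomorphism that acts trivially on $H_2(W;\Z)$.
\end{theorem}

Let $\mathcal P$ be the set of $K$-invariant $p$ satisfying these hypotheses. Let $\mathcal H$ be the set of $K$-invariant ALH triples with period in $\mathcal P$.

\begin{lemma}\label{periods}
We have $\mathcal P\cong GL^+(3,\R)\times(\R^3\setminus S)$, where $S$ is a subset of a lattice and the first coordinate is $\theta$. The set $\mathcal H$ is nonempty.
\end{lemma}

\begin{proof}
We have $H_2(W;\R)=H_2(\T;\R)\oplus\langle E_k\rangle$, and the first summand is the radical of the intersection form. The restriction of $p$ to this summand is an isomorphism onto $\R^3$, and it determines $\theta$. An invariant $p$ is thus given by $\theta$ together with the class $\zeta\in H_2(\T;\R)$ such that $p(E_k)=p(\zeta)$ for all $k$.

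Let $\Sigma=b+\sum n_kE_k$ be an integral class of square $-2$. Then $n_k\in\frac12\Z$ and $\sum n_k^2=1$, and $b$ lies in a fixed lattice. The equation $p(\Sigma)=0$ says that $b+(\sum n_k)\zeta=0$. If $\sum n_k\neq0$, it excludes one point $\zeta$ from a fixed lattice.

If $\sum n_k=0$, it excludes nothing unless $b=0$. In that case a sum of four of the $E_k$ would be divisible by $2$. This is impossible: $W$ embeds in a Kummer surface, where a nonempty set of exceptional curves with even sum has $8$ or $16$ elements \cite{Nikulin}. The first assertion follows.

For the second, take $\theta=I$. The form $\omega_2^\theta+i\omega_3^\theta$ extends to a holomorphic volume form on $W$. Gluing eight equal small Eguchi--Hanson metrics into $\omega_1^\theta$ gives a $K$-invariant K\"ahler form $\omega'$ that is flat on the end. Add a small multiple of the exact $(1,1)$-form $\chi(r)\,dr\wedge dy_1$, where $\chi$ is a bump function, to arrange that $\int_W((\omega')^2-(\omega_2^\theta)^2)=0$.

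By \cite[Theorem 4.1]{HHN}, there is a unique exponentially decaying $v$ such that $\omega'+i\partial\bar\partial v$ is positive with square $(\omega_2^\theta)^2$. By uniqueness, $v$ is $K$-invariant. The resulting triple has $\zeta$ small and nonzero, so it lies in $\mathcal H$.
\end{proof}

\begin{lemma}\label{rigid}
\begin{enumerate}
\item A diffeomorphism $\phi$ carrying one ALH triple to another converges exponentially, with all derivatives, to a map $(y,r)\mapsto(Ty+c,r+c_0)$ with $T\in SL(3,\Z)$. If $\phi$ acts trivially on $H_2(W)$, then $T=I$.
\item An automorphism of an ALH triple that acts trivially on $H_2(W;\Z)$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\phi$ is an isometry, $r\circ\phi-r$ and $D\phi$ are bounded. The Christoffel symbols of both metrics decay exponentially. By their transformation law, so do the second and higher derivatives of $\phi$. Hence $\phi$ converges to an affine isometry of flat cylinders that preserves the end and the orientation. Such a map has the stated form. It acts on $H_2(\T)\subset H_2(W)$ by $\Lambda^2T$, which determines $T$.

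(2) The automorphisms in question form a closed group of isometries. This group preserves the nonempty compact set where the norm of the curvature is greatest, so it is a compact Lie group. If it is nontrivial, it contains an element $g$ of prime order. By (1), $g$ is asymptotic to a translation $(c,c_0)$, and $c_0=0$ because $g$ has finite order. Lift $c$ to $\tilde c\in\R^3$.

Represent $\gamma\in\Z^3=H_1(\T)$ by a straight loop at height $R$, and let $D$ be a 2-chain in $W$ that it bounds. Let $Z$ be a cylinder from $\gamma$ to $g\gamma$, close to the one swept out by translation along $\tilde c$. The map $g$ acts trivially on $H_2(W,\text{end})\cong H^2(W;\Z)$. So the cycle $gD-D-Z$ is homologous to an integral class in the end.

Integrate $\omega$ over this cycle. The terms $gD$ and $D$ cancel, and letting $R\to\infty$ gives $\tilde c\wedge\gamma\in\Lambda^2\Z^3$. This holds for all $\gamma$, so $c=0$.

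Thus $g$ is $C^1$-close to the identity far along the end. The center of mass of an orbit there is a fixed point. At this point $Dg$ is close to the identity and has order dividing the order of $g$, so it is the identity. Hence $g=\mathrm{id}$, a contradiction.
\end{proof}

\subsection{Paths of ALH structures}

\begin{lemma}\label{lift}
Every path in $\mathcal P$ starting at the period of $\omega\in\mathcal H$ lifts to a path in $\mathcal H$ starting at $\omega$.
\end{lemma}

\begin{proof}
We first construct a family near each $p_0\in\mathcal P$. Let $\omega^0$ be an ALH triple with period $p_0$. For $k\in K$, the triple $k^*\omega^0$ has the same period. By Theorem \ref{torelli} and Lemma \ref{rigid}, there is a unique automorphism $\kappa(k)$ of $\omega^0$ that acts on homology as $k$ does. By uniqueness, $\kappa$ is an action of $K$. It is asymptotic to an action by translations of $\T$.

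For $p\in\mathcal P$ near $p_0$, choose closed triples $\gamma^p$ in the class $p$, depending smoothly on $p$ and exponentially asymptotic to $\omega^{\theta(p)}$, with $\gamma^{p_0}=\omega^0$. Average them over $\kappa(K)$. Following Donaldson's formulation of the hyperk\"ahler equations \cite{Donaldson}, we look for a triple
$$\omega_a=\gamma_a^p+dd^*\Big(\sum_bv_{ab}\,\omega_b^0\Big)$$
such that the traceless part of the matrix $(\omega_a\wedge\omega_b)$ vanishes. Here $d^*$ is taken in the metric of $\omega^0$, and $v$ is a traceless symmetric matrix of $\kappa$-invariant functions.

We take the entries of $v$ in $\R\hat r\oplus C^{2,1/2}_\delta$. Here $\delta>0$ is small, the subscript denotes decay like $e^{-\delta r}$, and $\hat r$ is a smooth invariant function exponentially asymptotic to $r$. On the flat cylinder $dd^*(r\omega_b^\theta)=-d\theta_b=0$. So the equation takes values in $C^{0,1/2}_\delta$.

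The forms $\omega^0_b$ are parallel, and the self-dual part of $dd^*$ on self-dual forms is $\frac12\Delta$. Hence the linearization at $(p_0,0)$ is a constant multiple of the scalar Laplacian, applied to each entry of $v$. The map $\Delta:C^{2,1/2}_\delta\to C^{0,1/2}_\delta$ is injective, and its image is the space of functions of integral zero \cite[Section 2]{HHN}. Since $\int\Delta\hat r\neq0$, the linearization is an isomorphism.

The implicit function theorem and elliptic regularity give a continuous family of $\kappa$-invariant solutions $\omega^p$ for $p$ near $p_0$. They are closed, with $(\omega_a^p\wedge\omega_b^p)$ a positive scalar matrix, so they are hyperk\"ahler. Thus $\omega^p$ is an ALH triple with period $p$.

Now divide the given path $p(s)$ into finitely many segments, each in the domain of one such family. Suppose that it has been lifted up to the start $s_0$ of a segment, and that the lift ends at $\omega'\in\mathcal H$. Theorem \ref{torelli} gives a homologically trivial diffeomorphism $\phi$ with $\phi^*\omega^{p(s_0)}=\omega'$. By Lemma \ref{rigid}, $\phi$ is asymptotic to a translation and $\phi^{-1}\kappa(k)\phi=k$. Therefore $\phi^*\omega^{p(s)}$ continues the lift in $\mathcal H$.
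\end{proof}

We use two kinds of diffeomorphism of $W$. With real coefficients,
$$H^2(W)^K=H^2(\T)\oplus\R e,$$
where the first summand is pulled back from the orbifold and $e$ is dual to $\sum E_k$.

\subsubsection{Linear maps}
Let $T\in SL(3,\Z)$. As in \cite{FL,Thakar}, modify $(y,x)\mapsto(Ty,x)$ near the eight fixed points of $-1$, compatibly with $-1$, so that it is a translation near each. This is possible because $GL^+(4,\R)$ is connected. The result lifts to a diffeomorphism $\psi_T$ of $W$ that takes $E_k$ to $E_{Tk}$. It acts on $H^2(\T)$ by $T^*$ and fixes $e$. On homology, $\psi_Tk\psi_T^{-1}=Tk$.

\subsubsection{A transvection}
The tori $\{x=0,\,y_1=0\}$ and $\{x=0,\,y_1=\frac12\}$ give disjoint $(-2)$-spheres $C_1,C_2\subset W$, which $K$ permutes. Let $F\in H_2(\T)$ be the class of the $(y_2,y_3)$-torus. Then
$$2(C_1+C_2)=2F-\sum_kE_k,$$
and the dual of $F$ vanishes in $H^2(W)$.

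The Dehn twist in a $(-2)$-sphere $\Sigma$ is compactly supported and acts on $H^2(W)$ by $a\mapsto a+a(\Sigma)\,\mathrm{PD}(\Sigma)$. The product of the twists in the $E_k$ therefore fixes $H^2(\T)$ and negates $e$. The product of the twists in $C_1$ and $C_2$ negates $e$ and sends $\eta\in H^2(\T)$ to $\eta-\frac14\eta(F)e$. Composing the two products in a suitable order gives a compactly supported diffeomorphism $\psi_0$ that commutes with $K$ on homology and satisfies
\begin{equation}\label{transvection}
\psi_0^*e=e,\qquad\psi_0^*\eta=\eta+\tfrac14\eta(F)\,e.
\end{equation}

\begin{proposition}\label{loops}
Let $\omega\in\mathcal H$. Let $\psi=\psi_T$, or let $\psi=\psi_0$ and $T=I$. There is a diffeomorphism $\phi$ of $W$ such that:
\begin{enumerate}
\item $\phi$ acts on homology as $\psi$ does;
\item $\phi k=(Tk)\phi$ for all $k\in K$, and $\phi(y,r)=(Ty,r)$ for large $r$;
\item $\omega$ and $\phi^*\omega$ are joined by a path in $\mathcal H$, along which $\theta$ is constant if $\psi=\psi_0$.
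\end{enumerate}
\end{proposition}

\begin{proof}
The period $\psi^*[\omega]$ lies in $\mathcal P$. By Lemma \ref{periods} we can join $[\omega]$ to it in $\mathcal P$, keeping $\theta$ constant if $\psi=\psi_0$. Lift this path by Lemma \ref{lift}. By Theorem \ref{torelli}, the lift ends at $\phi^*\omega$ for some $\phi$ satisfying (1). Both $\phi k\phi^{-1}$ and $Tk$ preserve $\omega$, and they agree on homology. By Lemma \ref{rigid} they are equal.

On the end, $\phi=(Ty+c,r+c_0)+v$, where $v$ is $K$-invariant and decays exponentially. Deform $v$ to zero beyond a large radius using a cutoff function of $r$. Then remove $(c,c_0)$ by precomposing with the flow of a constant vector field, cut off in the same way. This isotopy is equivariant, and each stage is exponentially asymptotic to an affine map with linear part $T$. Pulling back $\omega$ along it prolongs the path in $\mathcal H$ without changing $\theta$, and achieves (2).
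\end{proof}

\subsection{Gluing in families}
We use the following family version of Joyce's existence theorem \cite[Theorem 11.6.1]{Joycebook}.

\begin{theorem}[{\cite[Theorem 6.2]{CGH}}]\label{cgh}
Given $A_1,A_2,A_3>0$, the following holds for all sufficiently small $t>0$. Consider a bundle of closed $7$-manifolds over a compact base. Suppose that its fibres carry continuous families of closed $G_2$-structures $\varphi_b$ and of $3$-forms $\tau_b$, with $d^*\tau_b=d^*\varphi_b$, such that:
\begin{enumerate}
\item $\|\tau_b\|_{L^2}\leq A_1t^4$, $\|\tau_b\|_{C^0}\leq A_1t^{1/2}$ and $\|d^*\tau_b\|_{L^{14}}\leq A_1$;
\item the injectivity radius is at least $A_2t$, and the curvature is at most $A_3t^{-2}$ in norm.
\end{enumerate}
Then the fibres carry a continuous family of torsion-free $G_2$-structures.
\end{theorem}

For $\omega\in\mathcal H$ with limit $\omega^\theta$, put $\vartheta_a=\sqrt3\sum_b\theta_{ab}\,du_b$. Then
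\begin{equation}\label{product}
\varphi(\omega)=\sum_i\vartheta_i\wedge\omega_i-\vartheta_1\wedge\vartheta_2\wedge\vartheta_3,\qquad
\Psi(\omega)=\tfrac12\omega_1^2-\sum_i\vartheta_j\wedge\vartheta_k\wedge\omega_i
\end{equation}
are a torsion-free $G_2$-structure on $X$ and its dual 4-form. With $w_a=\theta_a+i\vartheta_a=\sum_b\theta_{ab}\,dz_b$, the limit of $\varphi(\omega)$ on the end is
$$\sum_a\theta_a\wedge\vartheta_a\wedge dr+\operatorname{Im}(w_1\wedge w_2\wedge w_3).$$
The map \eqref{gluingmap} sends $w_a$ to $-\xi^2\bar w_a$ and $dr$ to $-dr$. It therefore preserves this limit for every $\theta$.

On the end we have $\omega_i=\omega_i^\theta+da_i$, where
$$a_i=-\int_r^\infty\iota_{\partial_r}(\omega_i-\omega_i^\theta)$$
decays exponentially. Fix a function $\chi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.

Given $\omega^+,\omega^-\in\mathcal H$ with the same $\theta$, replace $\omega_i^\pm$ by $\omega_i^\pm-d(\chi(r-L)a_i^\pm)$ and substitute in \eqref{product} on $X_\pm$. The resulting forms agree with the flat limit near $r=L$. They define closed forms $\varphi_L$ and $\Psi_L$ on $M_L$, and $\varphi_L$ is a $G_2$-structure for large $L$. Put
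$$\tau_L=\varphi_L-*\Psi_L,$$
so that $d^*\tau_L=d^*\varphi_L$. This form is supported where $L-2\leq r\leq L-1$, and it is $O(e^{-\delta L})$ with all derivatives. The curvature is bounded, and the injectivity radius is bounded below, independently of $L$. All these bounds are uniform along compact paths of pairs $(\omega^+,\omega^-)$.

\begin{theorem}\label{glue}
There is a torsion-free $G_2$-structure $\varphi$ on $M$ whose path component is preserved by diffeomorphisms inducing each of the following maps on $H^2(M;\R)=U\oplus\mathcal E$, where $U$ is identified with $H^2(\T_y)$:
\begin{enumerate}
\item $T^*\oplus\mathrm{id}$, for every $T\in SL(3,\Z)$;
\item the two maps $g_\pm$ that fix $\mathcal E$ and send $\eta\in U$ to $\eta+\frac14\eta(F)e_\pm$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\omega\in\mathcal H$ and a finite generating set of $SL(3,\Z)$. For each generator $T$, use the path and the diffeomorphism given by Proposition \ref{loops} for $\psi_T$ on both sides. For $g_\pm$, use those for $\psi_0$ on $X_\pm$, and use the constant path and the identity on the other side. We obtain finitely many paths of pairs with equal $\theta$, each running from $(\omega,\omega)$ to a pair $(\phi_+^*\omega,\phi_-^*\omega)$.

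By Proposition \ref{loops}(2), the maps $T\times\phi_\pm$ descend to $X$ and equal $(z,r)\mapsto(Tz,r)$ for large $r$. This map commutes with \eqref{gluingmap}. So for large $L$ they define a diffeomorphism $f$ of $M_L$. The formulas for $\vartheta_i$ and $a_i$ are natural under these maps. Hence $f$ pulls back the forms $(\varphi_L,\tau_L)$ at the start of the path to those at its end.

Join the mapping tori of these finitely many diffeomorphisms along their common initial fibre. This gives a bundle over a wedge of circles, carrying continuous families $\varphi_L$ and $\tau_L$. For $t=1/L$ and $L$ large, the hypotheses of Theorem \ref{cgh} hold. Let $\varphi$ be the resulting torsion-free structure on the common fibre. The family over each circle is a path of torsion-free structures from $\varphi$ to $f^*\varphi$.

It remains to compute $f^*$ on real cohomology. The invariants of $\beta_+$ and $\beta_-$ together span $H^1(J)$. By Mayer--Vietoris, $H^2(M)$ therefore injects into $H^2(X_+)\oplus H^2(X_-)$. We have
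$$H^2(X_\pm)=H^2(\T_u)\oplus H^2(\T_y)\oplus\R e.$$
The class $\eta\in U$ is $\sigma$-invariant and restricts to $(3\eta,\eta,0)$ on both sides. The class $e_\pm$ restricts to $(0,0,e)$ on $X_\pm$ and to zero on the other side. The stated actions now follow from the action of $\psi_T$ and from \eqref{transvection}. Products of the generators give (1) for all $T$.
\end{proof}

\begin{proof}[Proof of (3) from Theorem \ref{main}]
Let $G_0$ be the group of automorphisms of $H^2(M;\Z)$ that have determinant $1$ and fix $\mathcal E$ pointwise. Then
$$G_0\cong\Hom(\Z^3,\Z^2)\rtimes SL(3,\Z).$$
By Proposition \ref{aut}, a finite-index subgroup of $\Aut H^*(M;\Z)$ maps to $G_0$ with finite kernel.

Let $G\subset G_0$ be generated by the maps in Theorem \ref{glue}. The group $SL(3,\Z)$ acts irreducibly on $U^*$. So the conjugates of $g_+$ and $g_-$ span $\Hom(U,\mathcal E)$, and they generate a subgroup of rank $6$ in $\Hom(\Z^3,\Z^2)$. It follows that $G\cong\Z^6\rtimes SL(3,\Z)$.

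The image of $H^2(M;\Z)$ in $U$ is commensurable with $H^2(\T;\Z)$. Hence the maps $T^*$ have finite index in its special linear group. Therefore $G$ has finite index in $G_0$, and all the assertions in (3) follow.
\end{proof}

\section{Dynamics on $G_2$ Manifolds}

Theorem \ref{general}(a) determines the infimum of entropy in every mapping class of every closed simply connected manifold with holonomy $G_2$ or $\mathrm{Spin}(7)$. On $M$, attainment in every class came from two special features. The cup product forces a single leading eigenvalue in each degree, and the torsion is small.

\begin{question}
Does every mapping class of every closed simply connected $G_2$-manifold contain a diffeomorphism that attains Yomdin's bound?
\end{question}

The structure $\varphi$ of Theorem \ref{main} is obtained by gluing along a neck. We have not shown that it lies in the same component as the structures Joyce obtains from the orbifold. We have also described its monodromy only on cohomology, and only up to finite index.

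\begin{question}
Is $\varphi$ in Joyce's component? What is the exact stabilizer of its component in $\Mod(M)$?
\end{question}

\end{document}
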